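# A short proof that the quantum Pfaffian of the reflection equation is central

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodsky, Chekhov and Tang proved that the quantum Pfaffian of an unrestricted solution of the reflection equation $RA_1R^tA_2=A_2R^tA_1R$ is central. We give a direct proof from two short lemmas on words. It uses no quantum group action, no basis theorem and no list of commutation relations. The same method reproves their ordered formulas for the Pfaffian, their Casimirs built from corner Sklyanin minors, and the self-adjointness of these elements.

## 1. Introduction

Let $K$ be a commutative ring, let $q\in K$ be a unit, and put $z=q-q^{-1}$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise, and $\ell$ counts inversions. With indices in $\{1,\dots,N\}$, let

$$R=\sum_{i,j}q^{[i=j]}e_{ii}\otimes e_{jj}+z\sum_{i>j}e_{ij}\otimes e_{ji},\qquad 
R^t=\sum_{i,j}q^{[i=j]}e_{ii}\otimes e_{jj}+z\sum_{i>j}e_{ji}\otimes e_{ji}.$$

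Let $\mathbb A$ be the $K$-algebra generated by the entries of $A=(a_{ij})$, subject only to

$$RA_1R^tA_2=A_2R^tA_1R. \tag{1}$$

Put $f_k=1+q^2+\dots+q^{2k-2}$ and $F_n=f_1\cdots f_n$. For $N=2n$ the quantum Pfaffian is

$$\operatorname{Pf}=q^{-n(n-1)}\sum_{\pi\in S_{2n}}(-q)^{\ell(\pi)}a_{\pi_1\pi_2}\cdots a_{\pi_{2n-1}\pi_{2n}}.$$

### The results

Our main aim is a simple proof of the following theorem.

**Theorem 1** ([BCT, Theorem D.1]). *The element $\operatorname{Pf}$ is central in $\mathbb A$. It is nonzero whenever $F_n\ne0$, in particular when $q$ is an indeterminate.*

The condition $F_n\neq0$ is necessary, by Theorem 2.

We also reprove the other principal results of [BCT] on $\mathbb A$. For statements about adjoints, assume that $K$ contains $q^{1/2}$ and has an involution with $(q^{1/2})^*=q^{-1/2}$. It extends to an antilinear anti-automorphism of $\mathbb A$ by

$$a_{ij}^*=q^{-[i=j]}a_{ij}-z[i<j]\,a_{ji}.$$

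Let $\Pi'$ be the set of $\pi\in S_{2n}$ with $\pi_{2k-1}<\pi_{2k}$ for all $k$. Let $\Pi\subset\Pi'$ be defined by $\pi_1<\pi_3<\cdots$, and $\widehat\Pi\subset\Pi'$ by $\pi_2<\pi_4<\cdots$. Products over $k$ run from left to right.

**Theorem 2** ([BCT, Theorem 4.4, Lemma 4.6]). *We have $\operatorname{Pf}^*=\operatorname{Pf}$, and*

$$\begin{aligned}
q^{n(n-1)}\operatorname{Pf}
&=\sum_{\pi\in\Pi'}(-q)^{\ell(\pi)}\prod_{k=1}^n\bigl(a_{\pi_{2k-1}\pi_{2k}}-q\,a_{\pi_{2k}\pi_{2k-1}}\bigr)\\
&=F_n\sum_{\pi\in\Pi}(-q)^{\ell(\pi)}\prod_{k=1}^n\bigl(a_{\pi_{2k-1}\pi_{2k}}-q^{2(n-k)+1}a_{\pi_{2k}\pi_{2k-1}}\bigr)\\
&=F_n\sum_{\pi\in\widehat\Pi}(-q)^{\ell(\pi)}\prod_{k=1}^n\bigl(a_{\pi_{2k-1}\pi_{2k}}-q^{2k-1}a_{\pi_{2k}\pi_{2k-1}}\bigr).
\end{aligned}$$

For arbitrary $N$, define $\langle A_1,\dots,A_m\rangle=A_1R^t_{12}\cdots R^t_{1m}\langle A_2,\dots,A_m\rangle$ recursively, the empty bracket being $1$. For $0\le m\le N$ put

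$$I=\{N-m+1,\dots,N\},\qquad J=\{1,\dots,m\}.$$

The bottom-left Sklyanin minor is

$$M_m=\sum_u(-q)^{\ell(u)}\langle A_1,\dots,A_m\rangle_{u,\;12\cdots m},$$

where $u$ runs over the orderings of $I$. This is the definition of [JZ2, BCT] with the antisymmetrizer written out.

**Theorem 3** ([BCT, Theorem 4.10, Lemmas 4.11 and 4.19]).

(a) $\displaystyle M_m=\sum_{\sigma\in S_m}(-q)^{\ell(\sigma)}q^{\#\{i\,:\,\sigma(i)>N-m+i\}}\,a_{N-m+1,\sigma(1)}\cdots a_{N,\sigma(m)}$.

(b) *For $m\le N/2$, the ratio $M_{N-m}M_m^{-1}$ is central in $\mathbb A[M_m^{-1}]$.*

(c) *The elements $q^{\min(N/2-m,\,0)}M_m$ are self-adjoint. For $m\le N/2$, so is $q^{m-N/2}M_{N-m}M_m^{-1}$.*

### Earlier work

Kulish and Sklyanin [KS] proved centrality of the Pfaffian and the determinant for $N=2$. Pfaffians and other central elements of triangular, symmetric and skew-symmetric versions of $\mathbb A$ are studied in [GI, MRS, JZ1, JZ2]. The Poisson Casimirs of the unrestricted matrix are due to Chekhov and Mazzocco [CM].

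To my knowledge, the only earlier proof of Theorem 1 for all $n$ is that of [BCT, Appendix D]. It introduces polarization operators $E_k,F_k,K_k$ and proves by an $R$-matrix computation that they preserve the defining ideal. It then checks that $\operatorname{Pf}$ is invariant and commutes with $a_{N1}$, and uses the operators to reach the other generators. Nonvanishing rests on a monomial basis.

### What is new

The theorems are those of [BCT]. The contribution here is the proofs.

* **Theorem 1.** Centrality becomes a one-line consequence of a telescoping identity (Lemma 1) and a standard property of the $q$-alternating tensor (Lemma 2, which we prove). This extends the $N=2$ argument of [KS], who also suggested viewing $A$ as a two-index tensor. Nonvanishing follows by evaluating at one numerical matrix.
* **Theorem 2.** The four quadratic identities used in [BCT] are replaced by a first-order recurrence and a symmetry.
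* **Theorem 3.** For (a) and (b) we keep the triangularity idea of [BCT], but prove the fusion property that they quote. For (c), a short computation replaces their argument through cluster coordinates.

The only outside facts we use are the braid relation (3) and, in Section 5, Matsumoto's theorem. Theorem 1 is proved completely in Sections 2 and 3.

## 2. The reflection equation on words

A *tensor* of length $k$ is a $K$-linear combination of words of length $k$ in the letters $1,\dots,N$. Tensors are multiplied by concatenation. On tensors of even length define the linear, multiplicative map

$$\varphi(i_1j_1\cdots i_kj_k)=a_{i_1j_1}\cdots a_{i_kj_k}.$$

On two-letter words define

$$T(ij)=q^{[i=j]}\,ji+z[i<j]\,ij, \tag{2}$$

and let $T_r$ be $T$ acting in positions $r,r+1$. This is Jimbo's Hecke operator [J]. It satisfies

$$T_rT_{r+1}T_r=T_{r+1}T_rT_{r+1},\qquad T_rT_s=T_sT_r\ \ (|r-s|>1),\qquad T_r^{-1}=T_r-z. \tag{3}$$

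The first relation is the Yang–Baxter equation for $R$.

Matrix multiplication gives

$$(A_1R^tA_2)_{ij,kl}=q^{[j=k]}a_{ik}a_{jl}+z[j<k]\,a_{ij}a_{kl}=\varphi T_2(ijkl),$$

and likewise $(A_2R^tA_1)_{ij,kl}=\varphi T_2(jilk)$. For any matrix $X$,

$$(RX)_{ij,kl}=q^{[i=j]}X_{ij,kl}+z[j<i]X_{ji,kl},\qquad (XR)_{ij,kl}=q^{[k=l]}X_{ij,kl}+z[k<l]X_{ij,lk}.$$

So the $(ij,kl)$ entry of (1) is exactly $\varphi T_2T_1(jikl)=\varphi T_2T_3(jikl)$. Since $\varphi$ is multiplicative, on tensors of any even length at least $2r+2$ we have

$$\boxed{\ \varphi\,T_{2r}T_{2r-1}=\varphi\,T_{2r}T_{2r+1}.\ } \tag{4}$$

Call a function $g$ on words *alternating at $r$* if, with the displayed letters in positions $r,r+1$,

$$g(\cdots ii\cdots)=0,\qquad g(\cdots ji\cdots)=-q\,g(\cdots ij\cdots)\quad(i<j).$$

If $g$ is alternating throughout a block of consecutive positions, it vanishes on words with a repeated letter in that block, as one sees by sorting the block. Call a tensor alternating at $r$ if its coefficient function is. By (2),

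$$(T-q)(ii)=0,\qquad (T-q)(ji)=ij-q\,ji=-q\,(T-q)(ij)\quad(i<j). \tag{5}$$

Hence the tensors alternating at $r$ are exactly those in the image of $T_r-q$, and $T_r$ acts on them as $-q^{-1}$.

For a set $H$ of letters put $\omega_H=\sum_w(-q)^{\ell(w)}w$, summed over the orderings $w$ of $H$. This tensor is alternating at every $r$. Put $\Omega=\omega_{\{1,\dots,N\}}$, so that $\operatorname{Pf}=q^{-n(n-1)}\varphi(\Omega)$.

## 3. Proof of Theorem 1

On tensors of length $k+1$ put

$$C=T_k\cdots T_1,\qquad C'=T_1\cdots T_k.$$

Thus $C$ carries the first letter to the end, and $C'$ carries the last letter to the front.

**Lemma 1.** *For letters $x,y$ and a tensor $w$ of even length,*

$$\varphi\bigl(C(xw)\,y\bigr)=\varphi\bigl(x\,C'(wy)\bigr).$$

*Proof.* Let $w$ have length $2k$. For $0\le r\le k$ put

$$X_r=(T_{2r}\cdots T_1)(T_{2r+2}\cdots T_{2k+1}).$$

Acting on $xwy$, this carries $x$ to the right and $y$ to the left until they meet after the first $2r$ letters of $w$. For $r\geq1$, with $Y=(T_{2r-2}\cdots T_1)(T_{2r+2}\cdots T_{2k+1})$, we have

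$$X_r=T_{2r}T_{2r-1}Y,\qquad X_{r-1}=T_{2r}T_{2r+1}Y.$$

So $\varphi X_r=\varphi X_{r-1}$ by (4). Hence $\varphi X_k=\varphi X_0$, which is the claim. ∎

Theorem 1 needs only the case $m=N$ of the next lemma. The general case has the same proof.

**Lemma 2.** *Let $x$ be a letter, $v$ an ordering of $J$, and $u$ an ordering of $I$.*

(a) *Modulo words $v'x'$ with a repeated letter in $v'$, we have $C(xv)\equiv q^{[x\in J]}vx$. Modulo words $x'u'$ with a repeated letter in $u'$, we have $C'(ux)\equiv q^{[x\in I]}xu$.*

(b) $C(x\,\omega_J)=q^{[x\in J]}\,\omega_J\,x$ *and* $C'(\omega_I\,x)=q^{[x\in I]}\,x\,\omega_I$.

*Proof.* (a) Expand $C(xv)$ by (2). At each step the travelling letter either passes its neighbour, or stays behind while a larger neighbour travels on. If it always passes, we get $q^{[x\in J]}vx$. Otherwise the letter $x'$ that reaches the end satisfies $x<x'\in J$. Then $x\in J$, and both copies of $x$ lie in $v'$. For $C'$, replace "larger" by "smaller" and $J$ by $I$.

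(b) By (3), $(T_r-q)C=C(T_{r+1}-q)$ for $1\le r<m$. So $C(x\omega_J)$ is alternating in its first $m$ positions, and the extra words in (a) have total coefficient zero. For $C'$, use $(T_{r+1}-q)C'=C'(T_r-q)$. ∎

**Centrality.** By Lemma 2(b) with $m=N$, and Lemma 1,

$$q\,\varphi(\Omega)\,a_{xy}=\varphi\bigl(C(x\Omega)\,y\bigr)=\varphi\bigl(x\,C'(\Omega y)\bigr)=q\,a_{xy}\,\varphi(\Omega).$$

**Nonvanishing.** Let $G=\sum_{i\le n}e_{i,n+i}$. The matrix $R^t-1$ is a combination of the $e_{ji}\otimes e_{ji}$ with $j\le i$, and for such indices $Ge_{ji}=0$ or $e_{ji}G=0$. So for $A=G$, equation (1) reads $R(G\otimes G)=(G\otimes G)R$. This holds because the shift $i\mapsto n+i$ preserves order.

Thus $A\mapsto G$ defines a homomorphism $\mathbb A\to K$. The words of $\Omega$ that survive are $(\sigma_1,n+\sigma_1,\dots,\sigma_n,n+\sigma_n)$ with $\sigma\in S_n$. Such a word has $\binom n2+2\ell(\sigma)$ inversions, so

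$$\varphi(\Omega)\longmapsto(-q)^{\binom n2}\sum_{\sigma\in S_n}q^{2\ell(\sigma)}=(-q)^{\binom n2}F_n.$$

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

**The three formulas.** The first holds because $\Omega$ is alternating at each odd $r$.

For the second, let $H$ be a set of $2k$ letters with least element $h$. Let $t_p$ be $\omega_{H\setminus h}$ with $h$ inserted in position $p$, and put $U_p=\varphi(t_p)$. Then $\omega_H=\sum_{p=1}^{2k}(-q)^{p-1}t_p$, and

$$T_rt_{r+1}=t_r,\qquad T_rt_r=t_{r+1}+zt_r,\qquad T_rt_p=-q^{-1}t_p\quad(p\ne r,r+1).$$

For $1\le r<k$, applying (4) to $t_{2r+2}$ and to $t_{2r}$ gives, respectively,

$$U_{2r+2}=q^2U_{2r},\qquad U_{2r+1}=U_{2r-1}-zU_{2r}.$$

Hence $U_{2r}=q^{2r-2}U_2$, and $U_{2r-1}+q^{-1}U_{2r}$ does not depend on $r$. Using $f_{2k}=(1+q^{2k})f_k$, we get

$$\varphi(\omega_H)=\sum_{r=1}^kq^{2r-2}(U_{2r-1}-qU_{2r})
=f_k(U_1+q^{-1}U_2)-q^{-1}f_{2k}U_2=f_k\,(U_1-q^{2k-1}U_2).$$

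Written out, this is

$$\varphi(\omega_H)=f_k\sum_{x\in H\setminus h}(-q)^{\#\{y\in H\,:\,h<y<x\}}\,(a_{hx}-q^{2k-1}a_{xh})\,\varphi(\omega_{H\setminus\{h,x\}}).$$

Iterating gives the second formula.

Let $\rho$ be the linear map that reverses a word and replaces each letter $i$ by $N+1-i$. By (2), $\rho T_r=T_{k-r}\rho$ in length $k$. So $\rho$ preserves the span of the defining relations $T_2(T_1-T_3)w$ and induces an anti-automorphism of $\mathbb A$. It preserves inversion numbers, fixes $\Omega$, and maps $\Pi$ onto $\widehat\Pi$. It therefore turns the second formula into the third.

**Self-adjointness.** Let $t\mapsto\bar t$ be the antilinear map that reverses words. From the definitions,

$$\overline{T_rt}=T_{k-r}^{-1}\,\bar t\ \text{ in length }k,\qquad \overline{\omega_H}=(-q)^{-\binom{|H|}2}\omega_H. \tag{6}$$

The conjugation law says that $a_{ij}^*=\varphi T^{-1}(ji)$. So in length $2k$,

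$$\varphi(t)^*=\varphi(D^{-1}\bar t\,),\qquad D=T_1T_3\cdots T_{2k-1}. \tag{7}$$

(This also shows that $*$ is well defined. In length $4$, conjugation by $B=T_2DT_2$ exchanges $T_1$ and $T_3$. Hence $t\mapsto D^{-1}\bar t$ sends the relation $T_2(T_1-T_3)w$ to the relation $T_2(T_1-T_3)B^{-1}\bar w$.)

Since $D^{-1}\Omega=(-q)^n\Omega$, we obtain

$$\varphi(\Omega)^*=(-q)^{n-\binom{2n}2}\varphi(\Omega)=q^{-2n(n-1)}\varphi(\Omega).$$

That is, $\operatorname{Pf}^*=\operatorname{Pf}$. ∎

## 5. Proof of Theorem 3

We use Matsumoto's theorem [M] in the following form. Realize a permutation $\sigma$ of positions by adjacent swaps in which no two entries are swapped twice. Then, by (3), the corresponding product $T_\sigma$ of the $T_r$ depends only on $\sigma$.

Let $S$ be this operator for the shuffle $u_1\cdots u_mv_1\cdots v_m\mapsto u_1v_1\cdots u_mv_m$. For tensors $u,v$ of length $m$ put $\psi(u,v)=\varphi S(uv)$. Forming the first pair first, or the last pair first, gives

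$$\psi(xu,yv)=\sum a_{xy'}\,\psi(u',v),\quad\text{where } C'(uy)=\sum y'u', \tag{8}$$

$$\psi(ux,vy)=\sum\psi(u,v')\,a_{x'y},\quad\text{where } C(xv)=\sum v'x'. \tag{9}$$

The coefficient of $kl$ in $T(ij)$ is $(R^t)_{ki,jl}$. So, for words $u,u'$ of length $m-1$, the coefficient of $y'u'$ in $C'(uy)$ is $(R^t_{12}\cdots R^t_{1m})_{y'u,\,yu'}$. Thus (8) is the recursion that defines $\langle A_1,\dots,A_m\rangle$, and $\psi(u,v)$ is the $(u,v)$ entry of that matrix. Writing $u_H$ for the increasing ordering of $H$, we have $M_m=\psi(\omega_I,u_J)$.

The next lemma is the fusion property of [KS, JZ2] in our notation.

**Lemma 3.** *For $1\le r<m$ we have $\psi(T_ru,v)=\psi(u,T_rv)$. Consequently:*

(i) *if $v$ is alternating at $r$, so is the function $u\mapsto\psi(u,v)$;*

(ii) $M_m=\psi(u_I,\omega_J)$.

*Proof.* Write $S=T_{2r}P$, where $P$ performs the shuffle except that it leaves $u_ru_{r+1}v_rv_{r+1}$ in positions $2r-1,\dots,2r+2$. By Matsumoto's theorem, $PT_r=T_{2r-1}P$ and $PT_{m+r}=T_{2r+1}P$. So (4) gives $\varphi ST_r=\varphi ST_{m+r}$, which is the first claim.

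For (i), write $v=(T_r-q)v'$. Then $\psi(u,v)=\psi((T_r-q)u,v')$, and (5) applies.

For (ii), let $Y=\sum_{\sigma\in S_m}(-q)^{\ell(\sigma)}T_\sigma^{-1}$. Since $T^{-1}(ij)=ji$ for $i<j$, we have $Yu_H=\omega_H$ whenever $|H|=m$. Reversing the factors of $T_\sigma$ gives $T_{\sigma^{-1}}$, so this reversal fixes $Y$. Hence $\psi(Yu_I,u_J)=\psi(u_I,Yu_J)$. ∎

**Proof of (a).** For any set $H$ of $m$ letters, (8), Lemma 2(a) and Lemma 3(i) give

$$\psi(x\,u_I,\;y\,\omega_H)=q^{[y\in I]}\,a_{xy}\,\psi(u_I,\omega_H). \tag{10}$$

Now take $x=N-m$ and a set $H$ of $m+1$ letters, and expand $\omega_H$ by its first letter. By (10),

$$\psi(u_{I\cup\{x\}},\omega_H)=\sum_{y\in H}(-q)^{\#\{h\in H\,:\,h<y\}}\,q^{[y>x]}\,a_{xy}\,\psi(u_I,\omega_{H\setminus y}).$$

Iterating this row expansion and using Lemma 3(ii) gives (a).

**Proof of (b).** Applying Lemma 3 $m$ times gives

$$\psi\bigl(C'(u_Ix),\;y\,\omega_J\bigr)=\psi\bigl(u_Ix,\;C(y\,\omega_J)\bigr).$$

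By Lemmas 2(a) and 3(i), the left side is $q^{[x\in I]}\psi(xu_I,y\omega_J)$. By Lemma 2(b), the right side is $q^{[y\in J]}\psi(u_Ix,\omega_Jy)$. Evaluate the first by (10), and the second by (9) and Lemma 2(b):

$$q^{[x\in I]+[y\in I]}\,a_{xy}M_m=q^{[x\in J]+[y\in J]}\,M_ma_{xy}.$$

The difference $[x\in J]-[x\in I]=[x\le m]+[x\le N-m]-1$ is unchanged under $m\mapsto N-m$. So $M_m$ and $M_{N-m}$ commute with each $a_{xy}$ up to the same power of $q$, and their ratio is central.

**Proof of (c).** Let $S'$ be the operator of the permutation inverse to the shuffle. The shuffle commutes with reversal, so (6) gives $\overline{St}=(S')^{-1}\bar t$.

The product $B=S'DS$ shuffles, swaps each pair, and unshuffles. It exchanges the two blocks of length $m$ using $m^2$ swaps, which is the minimum. By Matsumoto's theorem we may therefore compute $B$ by carrying the letters of the first block across the second one at a time. Lemma 2(b) then gives

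$$B(\overline{u_I}\,\omega_J)=q^{|I\cap J|}\,\omega_J\,\overline{u_I}.$$

Since $D^{-1}(S')^{-1}=SB^{-1}$ and $\overline{\omega_J}$ is a multiple of $\omega_J$, equation (7) yields

$$M_m^*=\varphi SB^{-1}(\overline{\omega_J}\,\overline{u_I})=q^{-|I\cap J|}\,\psi(\overline{u_I},\overline{\omega_J})=q^{-|I\cap J|}M_m.$$

In the last step, the factor $(-q)^{\binom m2}$ from Lemma 3(i) cancels the factor $(-q)^{-\binom m2}$ from (6).

As $|I\cap J|=\max(2m-N,0)$, this proves the first assertion of (c). The second follows because $M_m$ and $M_{N-m}$ commute in $\mathbb A[M_m^{-1}]$, by (b). ∎

## 6. A by-product

The conclusion of [BCT] asks for quantum counterparts, for the unrestricted matrix, of the coefficients of $\det(A+\lambda A^{\mathsf T})$. The proof of Theorem 1 gives central lifts of all of them, up to numerical factors.

**Corollary.** *For every $N$ and $0\le k\le N$, the element $Z_k=\varphi\,T_1T_3\cdots T_{2k-1}S(\Omega\Omega)$ is central in $\mathbb A$. At $q=1$ it equals $k!\,(N-k)!$ times the coefficient of $\lambda^k$ in $\det(A+\lambda A^{\mathsf T})$.*

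*Proof.* By Lemma 2(b), the tensor $w=\Omega\Omega$ satisfies $C(xw)=q^2wx$ and $C'(wy)=q^2yw$. These properties pass from $w$ to $T_rw$, because $CT_{r+1}=T_rC$ and $C'T_r=T_{r+1}C'$. So $Z_k$ is central by Lemma 1.

At $q=1$, the algebra is commutative and $T$ is the flip. Hence

$$\sum_k\binom Nk\lambda^kZ_k=\sum_{\sigma,\tau\in S_N}\operatorname{sgn}(\sigma\tau)\prod_{r=1}^N(a_{\sigma_r\tau_r}+\lambda a_{\tau_r\sigma_r})=N!\,\det(A+\lambda A^{\mathsf T}).$$

Compare coefficients in $\mathbb Z[a_{ij}][\lambda]$. ∎

We do not claim that these lifts have the term-by-term form called a "quantum deformation" in [BCT].
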